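# Connected cycle transversals in graphs without long induced paths

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the complexity of Connected Feedback Vertex Set and Connected Odd Cycle Transversal on $P_t$-free graphs for every $t$. Both are polynomial-time solvable for $t\le5$ and NP-complete for $t\ge6$. For the first problem every case $t\ge5$ was open, and for the second the case $t=5$ was open.

The algorithms follow from a general theorem. On $(sP_1+P_5)$-free graphs, connected deletion to any hereditary class of bounded clique number reduces in polynomial time to weighted deletion without the connectivity requirement. With bounded weights, the hardness on $P_6$-free graphs extends to every sparse target class except the edgeless graphs. This exception is Connected Vertex Cover, which we solve in quasi-polynomial time on $P_t$-free graphs for every $t$.

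## 1. Introduction

Graphs are finite and simple. The input graph is $G=(V,E)$, with $n=|V|$. A graph is *$H$-free* if it has no induced subgraph isomorphic to $H$. We write $P_t$ for the $t$-vertex path, $+$ for disjoint union, $\omega$ for the clique number, and $N[D]$ for the closed neighbourhood of a set $D$. A vertex set is *connected* if it is empty or induces a connected graph. Weights are positive integers.

Let $\Pi$ be a hereditary graph class. A set $S\subseteq V$ is a *$\Pi$-deletion set* if $G-S\in\Pi$.

- **Weighted $\Pi$-Deletion** asks for such a set of minimum weight.
- **Weighted Connected $\Pi$-Deletion** asks for a connected one of minimum weight, if one exists.

We omit "Weighted" when all weights are 1. Edgeless graphs, forests and bipartite graphs give, respectively, Connected Vertex Cover (CVC), Connected Feedback Vertex Set (CFVS) and Connected Odd Cycle Transversal (COCT).

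### Previous results

Without connectivity, the two cycle transversal problems are now well understood.

- Weighted Feedback Vertex Set is polynomial-time solvable on $P_5$-free graphs [1], $(sP_1+P_5)$-free graphs [16] and $P_6$-free graphs [6]. It is solvable in quasi-polynomial time on $P_t$-free graphs for every $t$ [11].
- Weighted Odd Cycle Transversal is polynomial-time solvable on $P_5$-free graphs [2] and $(sP_1+P_5)$-free graphs [13]. Galby, de Lima, Munaro and Nikabadi [9] recently completed its classification on $H$-free graphs into quasi-polynomial and NP-hard cases.

These algorithms do not control the graph induced by the deleted vertices. To my knowledge, the best results for the connected problems on $H$-free graphs are the following.

- Chiarelli, Hartinger, Johnson, Milanič and Paulusma [5] showed that CFVS and COCT are NP-complete if $H$ contains a cycle or a claw, and polynomial-time solvable if $H=sP_2$.
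- Dabrowski, Feghali, Johnson, Paesani, Paulusma and Rzążewski [8] solved both problems in polynomial time for $H=P_4$ and $H=sP_1+P_3$. They proved COCT NP-complete on $(P_2+P_5,P_6)$-free graphs, leaving $P_5$ open. They record the complexity of CFVS on $P_t$-free graphs as unknown for every $t\ge5$.
- Johnson, Paesani and Paulusma [15] solved Weighted CVC in polynomial time for $H=sP_1+P_5$.

### New results

**Theorem 1.** *For every fixed $s\ge0$, Weighted CFVS and Weighted COCT are polynomial-time solvable on $(sP_1+P_5)$-free graphs. CFVS is NP-complete on 3-colourable $P_6$-free graphs.*

*Consequently, for a connected graph $H$, both CFVS and COCT on $H$-free graphs are polynomial-time solvable if $H$ is a path on at most five vertices, and NP-complete otherwise.*

Thus on $P_6$-free graphs, requiring connectivity turns Feedback Vertex Set from polynomial-time solvable into NP-complete.

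The algorithms rest on the following structural theorem.

**Theorem 2.** *Fix $r,s\ge0$ and put $c_s=2s^2+s+3$. Given an $(sP_1+P_5)$-free graph $G$, one can compute in polynomial time a family $\mathcal D$ of $O(n^{c_s}+n^{2s+r+2})$ connected vertex sets with the following property. For every nonempty connected $S\subseteq V$ with $\omega(G-S)\le r$, some $D\in\mathcal D$ satisfies*
$$D\subseteq S\subseteq N[D].$$

**Corollary 3.** *Let $\Pi$ be a hereditary class of bounded clique number, and fix $s$. On $(sP_1+P_5)$-free graphs, Weighted Connected $\Pi$-Deletion reduces in polynomial time to polynomially many instances of Weighted $\Pi$-Deletion on induced subgraphs of the input.*

Call $\Pi$ *sparse* if it contains $K_1$, is closed under subgraphs and disjoint unions, and has bounded degeneracy. Examples are forests, planar graphs, and graphs of treewidth, degeneracy or maximum degree at most a fixed $d$.

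**Theorem 4.** *Let $\Pi$ be a sparse class.*

**(a)** *Weighted Connected $\Pi$-Deletion is polynomial-time solvable on $P_5$-free graphs.*

**(b)** *If $K_2\in\Pi$, the problem is NP-hard on 3-colourable $P_6$-free graphs, and has no $2^{o(n)}$-time algorithm there unless the Exponential Time Hypothesis (ETH) fails. This holds with weights bounded by a constant. It holds with unit weights if $\Pi$ contains all stars.*

**(c)** *If $K_2\notin\Pi$, the problem is Weighted CVC. For every fixed $t$, it can be solved deterministically on $P_t$-free graphs in time $n^{O(\log^2n)}\,w(V)^{O(1)}$, where $w(V)$ is the total weight.*

Part (c) shows that the exception in (b) is necessary unless NP has quasi-polynomial algorithms. Under the same assumption, it gives a negative answer to the question in [15] of whether CVC is NP-complete on $P_t$-free graphs for some $t$.

### The method

The key idea of [15] is to use the Bacsó–Tuza theorem to fix a connected part of the solution that dominates everything still undecided. Connectivity is then automatic, and an algorithm for the unconnected problem finishes the job. The implementation in [15] repeatedly uses the fact that excluding a vertex from a vertex cover forces all its neighbours into the cover. Cycle transversals have no such rule.

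We apply the idea to the unknown graph $G[S]$ rather than to $G$. Its connected dominating sets may all be large, so they cannot simply be guessed. We place their candidate vertices in a partial order whose antichains are cliques. The required set is then determined by one antichain lying *outside* $S$, which has at most $r$ elements.

## 2. Removing the connectivity requirement

Throughout this section, $G$ is $(sP_1+P_5)$-free. We use the following result.

**Theorem (Bacsó and Tuza [4]).** *Every connected $P_5$-free graph has a dominating clique or a dominating induced $P_3$.*

A *frame* is a sequence $Q=(k_0,x_0,\dots,k_s,x_s)$ of distinct vertices such that

- $\{k_0,\dots,k_s\}$ is a clique;
- $\{x_0,\dots,x_s\}$ is independent;
- $k_ix_j\in E$ if and only if $i=j$.

We also write $Q$ for its vertex set, which is connected. For $s=0$, a frame is just an ordered edge. Define
$$L_Q=N(k_s)\setminus N[\{x_0,\dots,x_s\}],\qquad W_Q=V\setminus N[Q].$$

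**Lemma 5.** *For every nonempty connected $S\subseteq V$, at least one of the following holds.*

1. *There is a connected set $D$ with $|D|\le c_s$ and $D\subseteq S\subseteq N[D]$.*
2. *There is a frame $Q\subseteq S$ such that every vertex of $S\cap W_Q$ has a neighbour in $S\cap L_Q$.*

*Proof.* Suppose first that $G[S]$ contains an induced five-vertex path $P$, so that $s\ge1$. Here we argue as in [15]. Let $I$ be a maximal independent subset of $S\setminus N[P]$. Then $|I|\le s-1$, and $V(P)\cup I$ dominates $G[S]$.

Since $P_{2s+5}$ contains an induced $sP_1+P_5$, shortest paths in $G[S]$ have at most $2s+4$ vertices. Join each vertex of $I$ to $P$ by such a path. This gives a connected dominating set of $G[S]$ of size at most $5+(s-1)(2s+3)\le c_s$, so outcome 1 holds.

Now suppose that $G[S]$ is $P_5$-free. A dominating $P_3$ gives outcome 1, so we may assume that $G[S]$ has a dominating clique $K$.

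We choose $k_i\in K$ and $x_i\in S\setminus K$ successively for $i=0,\dots,s$. Write
$$Q_i=\{k_j,x_j:j<i\},\qquad T_i=S\setminus(K\cup N[Q_i]).$$
Starting with $R_0=K$, we maintain a set $R_i\subseteq K$ such that

- (i) every vertex of $T_i$ has a neighbour in $R_i$;
- (ii) no vertex of $R_i$ is adjacent to any $x_j$ with $j<i$.

Consider step $i\le s$, and suppose that $T_i=\emptyset$. If $i=0$, then $S=K$ is dominated by one vertex. If $i\ge1$, then $Q_i$ is a connected set of at most $2s$ vertices, and it dominates $G[S]$ because $K\subseteq N[k_0]$. Either way, outcome 1 holds.

If $T_i\ne\emptyset$, take an inclusion-minimal $R\subseteq R_i$ such that every vertex of $T_i$ has a neighbour in $R$. Choose any $k_i\in R$. By minimality, some $x_i\in T_i$ has $k_i$ as its only neighbour in $R$. Put $R_{i+1}=R\setminus\{k_i\}$. Property (ii) is preserved by the choice of $x_i$. Property (i) is preserved because $T_{i+1}\subseteq T_i\setminus N(k_i)$.

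Suppose that all $s+1$ steps are completed. For $j<i$, the vertex $x_i\in T_i$ lies outside $N[\{k_j,x_j\}]$. By (ii), the vertex $k_i$ is not adjacent to $x_j$, and in particular $k_i\ne k_j$. So the chosen vertices form a frame $Q$.

We have $S\cap W_Q=T_{s+1}$, since $K\subseteq N[k_0]$. We also have $R_{s+1}\subseteq S\cap L_Q$, by (ii) and because $R_{s+1}\subseteq K\setminus\{k_s\}$. Hence (i) gives outcome 2. ∎

The next lemma is our counterpart of the observation in [15] that $P_5$-free graphs have no "pseudo-dominating pairs".

**Lemma 6.** *Let $Q$ be a frame, and let $\ell,\ell'\in L_Q$ be nonadjacent. Then one of $N(\ell)\cap W_Q$ and $N(\ell')\cap W_Q$ contains the other.*

*Proof.* Otherwise there are $u,u'\in W_Q$ with $u\in N(\ell)\setminus N(\ell')$ and $u'\in N(\ell')\setminus N(\ell)$.

- If $uu'\in E$, then $x_s,k_s,\ell,u,u'$ is an induced path.
- If $uu'\notin E$, then $u,\ell,k_s,\ell',u'$ is an induced path.

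In both cases the path lies in $\{k_s,x_s\}\cup L_Q\cup W_Q$, which is disjoint from $N[\{x_0,\dots,x_{s-1}\}]$. Adding $x_0,\dots,x_{s-1}$ gives an induced $sP_1+P_5$, a contradiction. ∎

**Proof of Theorem 2.** Fix a linear order $<$ on $V$. For each frame $Q$, define a strict partial order on $L_Q$ by putting $\ell\prec\ell'$ if

- $N(\ell)\cap W_Q\subsetneq N(\ell')\cap W_Q$, or
- these two sets are equal and $\ell<\ell'$.

By Lemma 6, every antichain of this order is a clique of $G$.

For $A\subseteq L_Q$, let ${\uparrow}A$ consist of the elements $\ell\in L_Q$ with $a\preceq\ell$ for some $a\in A$. Let $B(Q,A)$ be the set of maximal elements of $L_Q\setminus{\uparrow}A$. The family $\mathcal D$ consists of

- all nonempty connected sets of size at most $c_s$;
- all sets $Q\cup B(Q,A)$, where $Q$ is a frame, $A\subseteq L_Q$ and $|A|\le r$.

Sets of the second kind are connected because $L_Q\subseteq N(k_s)$. The family has the stated size and is computable in polynomial time.

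Let $S$ be nonempty and connected, with $\omega(G-S)\le r$. If outcome 1 of Lemma 5 holds, we are done. Otherwise take the frame $Q\subseteq S$ from outcome 2, and put
$$I=\{\ell\in L_Q:\ \ell\preceq\ell'\text{ for some }\ell'\in S\cap L_Q\}.$$
Let $A$ be the set of minimal elements of $L_Q\setminus I$. It is an antichain, hence a clique. It is disjoint from $S$, because $S\cap L_Q\subseteq I$. Therefore $|A|\le r$, and $D=Q\cup B(Q,A)$ belongs to $\mathcal D$.

The set $L_Q\setminus I$ is upward closed, so it equals ${\uparrow}A$. Thus $B(Q,A)$ is the set of maximal elements of $I$. By the definition of $I$, these elements belong to $S$. Hence $D\subseteq S$.

Finally, let $u\in S$. If $u\notin W_Q$, then $u\in N[Q]\subseteq N[D]$. Otherwise $u$ has a neighbour $\ell\in S\cap L_Q\subseteq I$. Choose a maximal element $\ell'$ of $I$ with $\ell\preceq\ell'$. Then $\ell'\in D$, and $u\in N(\ell)\cap W_Q\subseteq N(\ell')$. Hence $S\subseteq N[D]$. ∎

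**Proof of Corollary 3.** One call to Weighted $\Pi$-Deletion decides whether the empty set is a solution. Assume that it is not. Let $r$ bound the clique number in $\Pi$, and compute $\mathcal D$ by Theorem 2.

For each $D\in\mathcal D$, give $G-D$ the weights
$$w_D(v)=\begin{cases}w(v)&\text{if }v\in N[D],\\ w(V)+1&\text{otherwise.}\end{cases}$$
Find a $\Pi$-deletion set $T_D$ of $G-D$ of minimum $w_D$-weight. If $T_D\subseteq N[D]$, record $D\cup T_D$. Every recorded set is a connected $\Pi$-deletion set of $G$. Return the lightest one, or report that there is no solution if none was recorded.

Let $S$ be an optimal solution. Since $\omega(G-S)\le r$, some $D\in\mathcal D$ satisfies $D\subseteq S\subseteq N[D]$. The set $S\setminus D$ is a $\Pi$-deletion set of $G-D$, so
$$w_D(T_D)\le w(S\setminus D)\le w(V).$$
It follows that $T_D\subseteq N[D]$ and $w(D\cup T_D)\le w(S)$. ∎

**Proof of Theorem 4(a).** We use two published facts.

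- For every $d$ and every $\mathsf{CMSO}_2$ sentence $\varphi$, a maximum-weight $d$-degenerate induced subgraph satisfying $\varphi$ can be found in polynomial time in $P_6$-free graphs [6].
- For every $t$, the $P_t$-free members of a hereditary class of bounded degeneracy are characterized by finitely many forbidden induced subgraphs [11, Section 1]. In particular, they are $\mathsf{CMSO}_2$-definable.

Together they show that Weighted $\Pi$-Deletion is polynomial-time solvable on $P_5$-free graphs. Apply Corollary 3 with $s=0$. ∎

## 3. Hardness on $P_6$-free graphs

We prove Theorem 4(b). The idea is to add a complete bipartite graph between vertices that every sufficiently light solution deletes and vertices that every such solution keeps. These edges affect neither $G[S]$ nor $G-S$, but they destroy all long induced paths.

### The source problem

We use formulas with $m\ge2$ clauses, each with at most three literals, in which every variable occurs exactly twice positively and once negatively. They arise from 3-SAT by the standard transformation of Tovey [18], which we recall.

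First duplicate every clause. Replace the $p\ge2$ occurrences of each variable by new variables $v_1,\dots,v_p$, and add the clauses $\neg v_i\vee v_{i+1}$, with indices modulo $p$. Every variable now occurs three times and with both signs. Negate those variables that occur twice negatively.

This preserves satisfiability and increases the size by a constant factor. So the restricted problem is NP-hard. By the sparsification lemma [14], it has no $2^{o(m)}$-time algorithm under ETH.

### The construction

Let $\Pi$ be sparse with $K_2\in\Pi$. Define constants $a,b\ge1$ as follows.

- **Case I: $\Pi$ contains all stars.** Let $a$ be the largest integer such that $K_{a,p}\in\Pi$ for every $p$. It exists because $\Pi$ has bounded degeneracy. Choose $b$ with $K_{a+1,b}\notin\Pi$.
- **Case II: otherwise.** Let $a$ be the largest integer with $K_{a,1}\in\Pi$, and put $b=1$.

In both cases, no graph in $\Pi$ contains $K_{a+1,b}$ as a subgraph. Put $M=a+b+5$. For forests, one can take $a=1$, $b=2$ and $M=8$.

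The graph $G$ has the following vertices.

- For each clause $j$, there is a set $L_j$. It consists of one *occurrence vertex* for each literal of the clause, together with $a-1$ *dummy vertices*.
- For each clause $j$, there is a set $Z_j$ of total weight $M$. In Case I it consists of $M$ vertices of weight 1. In Case II it is a single vertex.
- For each pair $u,v$ of occurrences of the same variable with opposite signs, there is a vertex $x_{uv}$. These vertices form the set $X$.
- There is one further vertex $y$.

Put $L=\bigcup_jL_j$ and $Z=\bigcup_jZ_j$. All vertices outside $Z$ have weight 1. The edges are exactly

- all edges between $L_j$ and $Z_j$, for each $j$;
- the edges $x_{uv}u$ and $x_{uv}v$, for each $x_{uv}\in X$;
- all edges between $X$ and $Z$;
- all edges between $y$ and $L\cup Z$.

There is one vertex of $X$ for each positive occurrence, so $|X|\le3m$. Hence $G$ has $O(m)$ vertices. The sets $L$, $Z$ and $X\cup\{y\}$ are independent, so $G$ is 3-colourable.

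**Lemma 7.** *$G$ is $P_6$-free.*

*Proof.* Suppose that $P$ is an induced path on six vertices.

If $y\in P$, then at least three vertices of $P$ lie on one side of $y$. The second and third of them are adjacent to each other but not to $y$. This is impossible, because the non-neighbours of $y$ form the independent set $X$. So $y\notin P$.

The graph $G[L\cup Z]$ is a disjoint union of complete bipartite graphs. The graph $G[L\cup X]$ is a disjoint union of isolated vertices and one $P_5$ for each variable. Neither contains $P$, so $P$ meets both $X$ and $Z$.

The vertices of $P$ in $X\cup Z$ therefore induce a complete bipartite graph with both sides nonempty. This graph is connected, so it is a subpath of $P$, and it has at most three vertices. All other vertices of $P$ lie in the independent set $L$, so at most one lies beyond each end of this subpath. Thus $P$ has at most five vertices, a contradiction. ∎

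**Lemma 8.** *The formula is satisfiable if and only if there is a set $F\subseteq V$ such that $G[F]\in\Pi$, the set $V\setminus F$ is connected, and $w(F)\ge m(M+a)$.*

*Proof.* Given a satisfying assignment, choose one true occurrence in each clause. Let $F$ consist of the chosen occurrences, all dummy vertices, and $Z$. Then $w(F)=m(M+a)$. The graph $G[F]$ is the disjoint union of the graphs $K_{a,|Z_j|}$, so it belongs to $\Pi$.

The set $V\setminus F$ consists of $y$, the unchosen occurrences, and $X$. Every unchosen occurrence is adjacent to $y$. Every $x_{uv}$ is adjacent to an unchosen occurrence, because $u$ and $v$ are not both true. So $V\setminus F$ is connected.

Conversely, let $F$ have the stated properties. Put
$$e=|F\cap(X\cup\{y\})|,\qquad g_j=w\bigl(F\cap(L_j\cup Z_j)\bigr).$$
Then $w(F)=e+\sum_jg_j$ and $e\le4m$.

Call clause $j$ *intact* if $|F\cap Z_j|\ge b$. If $j$ is not intact, then $w(F\cap Z_j)\le b-1$ in both Case I and Case II. Since $|L_j|\le a+2$, we obtain
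$$g_j\le a+b+1=M-4. \tag{1}$$

Suppose that $j$ is intact. Every vertex of $Z_j$ is adjacent to all of $L_j\cup X\cup\{y\}$, and $G[F]$ has no $K_{a+1,b}$ subgraph. Hence
$$|F\cap L_j|+e\le a,\qquad\text{and so}\qquad g_j\le M+a-e. \tag{2}$$

If no clause were intact, (1) would give $w(F)\le4m+m(M-4)<m(M+a)$. So some clause is intact, and (2) gives $e\le a$. By (1), every clause that is not intact then satisfies $g_j<M+a-e$. Summing over all clauses gives
$$m(M+a)\le w(F)\le m(M+a)-(m-1)e.$$
Since $m\ge2$, we conclude that $e=0$, every clause is intact, and $g_j=M+a$ for every $j$. By (2), this forces $Z_j\subseteq F$ and $|F\cap L_j|=a$ for every $j$.

Each $L_j$ has only $a-1$ dummy vertices, so $F$ contains an occurrence from every clause. Suppose that $F$ contains two opposite occurrences $u,v$ of one variable. Then $N(x_{uv})=Z\cup\{u,v\}\subseteq F$. Since $e=0$, both $x_{uv}$ and $y$ lie in $V\setminus F$, and $x_{uv}$ is isolated there. This contradicts connectivity.

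Thus all occurrences in $F$ can be made true simultaneously, and doing so satisfies the formula. ∎

Lemmas 7 and 8 give a reduction with $O(m)$ vertices and deletion budget $w(V)-m(M+a)$. All weights are at most $M$, and all equal 1 in Case I. This proves Theorem 4(b). ∎

**Proof of Theorem 1.** In $(sP_1+P_5)$-free graphs, a maximum-weight induced forest can be found in polynomial time [16, Theorem 2]. So can a maximum-weight $k$-colourable induced subgraph, for every fixed $k$ [13, Theorem 1]. Corollary 3 therefore gives the algorithms for CFVS and COCT. It also solves connected deletion to $k$-colourable graphs for every fixed $k$.

Both CFVS and COCT are in NP. Forests form a sparse class containing all stars, so Theorem 4(b) shows that unweighted CFVS is NP-complete on 3-colourable $P_6$-free graphs.

Finally, let $H$ be connected. If $H$ is not a path, it contains an induced cycle or claw, and both problems are NP-complete on $H$-free graphs [5]. If $H=P_t$ with $t\le5$, the algorithms apply. If $H=P_t$ with $t\ge6$, then CFVS is NP-complete by the preceding paragraph, and COCT is NP-complete by [8]. ∎

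## 4. The exceptional class

We prove Theorem 4(c). The proof draws on three earlier ideas:

- colouring components in order to detect connectivity, as in Cut&Count [7];
- homomorphisms to graphs in which no two vertices have two common neighbours, studied on $P_t$-free graphs by Groenland et al. [12];
- measuring progress by induced paths, as in the simplification by Pilipczuk, Pilipczuk and Rzążewski [17] of the Gartland–Lokshtanov algorithm [10].

We need a number of colours that grows with $n$, so we give the analysis in full. It uses the Gyárfás path argument in the following form.

**Separator theorem ([3]; see also [11, Section 2]).** *Every $P_t$-free graph $J$ has a set $Y$ of at most $t$ vertices such that every component of $J-N[Y]$ has at most $|V(J)|/2$ vertices.*

### Reduction to counting colourings

Assume $n\ge2$. Let $c(S)$ be the number of components of $G[S]$, and define
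$$\Psi(q,\xi)=\sum_{S\text{ a vertex cover of }G}q^{c(S)}\xi^{w(S)}.$$
The coefficient of $q^1\xi^k$ counts the nonempty connected vertex covers of weight $k$. The empty set is a vertex cover only if $G$ is edgeless. The degree of $\Psi$ in $q$ is at most $n$. By interpolation, it suffices to compute $\Psi(q,\xi)$ as a polynomial in $\xi$ for each $q\in\{2,\dots,n+2\}$.

Fix such a $q$. Let $C=\{0,1,\dots,q\}$, and put
$$\Gamma(0)=\{1,\dots,q\},\qquad\Gamma(i)=\{0,i\}\quad(1\le i\le q).$$
Call $f:V\to C$ *valid* if $f(u)\in\Gamma(f(v))$ for every edge $uv$. This condition is symmetric in $u$ and $v$. It says exactly that $S_f=\{v:f(v)\ne0\}$ is a vertex cover and that $f$ is constant on every component of $G[S_f]$. Hence
$$\Psi(q,\xi)=\sum_{f\text{ valid}}\xi^{w(S_f)}.$$

We use lists of colours of three kinds:

- the list $C$ has *rank* 2;
- each list $\Gamma(i)$ has rank 1;
- each list with at most one colour has rank 0.

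Since $|\Gamma(i)\cap\Gamma(j)|\le1$ for $i\ne j$, we have the following property.

> **(R)** Intersecting a list with $\Gamma(i)$ gives a list of one of these kinds and does not increase its rank. A positive rank strictly decreases unless the list equals $\Gamma(i)$.

### The recursion

A *state* consists of a set $U\subseteq V$ and a list $\Lambda(u)$ for each $u\in U$. Its *value* is the sum of $\xi^{w(S_f)}$ over the valid colourings $f$ of $G[U]$ that respect the lists. We want the value of the state with $U=V$ and all lists equal to $C$.

To *branch on $v$*, create one child for each $i\in\Lambda(v)$. In that child, delete $v$ and intersect the lists of its neighbours with $\Gamma(i)$. The value of the state is the sum of the values of the children, where those with $i\ne0$ are multiplied by $\xi^{w(v)}$.

Apply the first applicable rule.

1. If $U=\emptyset$, return 1.
2. If some vertex has a list of rank 0, branch on it.
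3. If $G[U]$ is disconnected, return the product of the values of its components.
4. Otherwise, branch on a vertex $v\in U$ maximizing the quantity $h(v)$ defined below.

Each rule returns the correct value. It remains to define $h$ and bound the size of the recursion tree.

Paths below are oriented induced paths of $G[U]$, including one-vertex paths. They have fewer than $t$ vertices, so they can be listed in polynomial time. Let $\rho(P)$ be the product of the ranks of the lists on $P$. Define
$$\beta(u,u')=\sum_{P\text{ from }u\text{ to }u'}\rho(P),\qquad
\Phi=\sum_{(u,u')\in V^2}\ln\bigl(1+\beta(u,u')\bigr).$$
No $\beta(u,u')$ increases from a state to a child, so neither does $\Phi$. Moreover,
$$0\le\Phi\le\lambda|U|^2,\qquad\text{where }\lambda=\ln\bigl(1+(2n)^t\bigr). \tag{3}$$

When Rule 4 applies, $G[U]$ is connected and all ranks are positive. Thus $\beta(u,u')\ge1$ for all $(u,u')\in U^2$. Give a path $P$ from $u$ to $u'$ the *mass* $\rho(P)/\beta(u,u')$, so that the paths of each ordered pair have total mass 1. Let $h(v)$ be the total mass of the paths meeting $N[v]$.

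**Lemma 9.** *In Rule 4, for all children except at most one, $\Phi$ decreases by at least $|U|^2/(16t)$.*

*Proof.* Apply the separator theorem to $G[U]$, obtaining $Y$. At most $|U|^2/2$ ordered pairs lie within one component of $G[U]-N[Y]$. For every other pair in $U^2$, all paths meet $N[Y]$. Hence $\sum_{z\in Y}h(z)\ge|U|^2/2$, and the chosen vertex satisfies $h(v)\ge|U|^2/(2t)$.

Let $P$ be a path meeting $N[v]$. Say that a colour $i\in\Lambda(v)$ *spares* $P$ if $v\notin P$ and no rank on $P$ decreases in the child for $i$. If $v\notin P$, then $P$ contains a neighbour of $v$, whose list has positive rank. So by (R), at most one colour spares $P$. Consequently, at most one colour spares paths of total mass greater than $h(v)/2$.

Take any other colour. The paths meeting $N[v]$ that it does not spare have total mass at least $|U|^2/(4t)$. Each such path $P$ either disappears or loses at least half of $\rho(P)$. Writing $\beta'$ for the values in the child, we get
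$$\sum_{(u,u')\in U^2}\frac{\beta(u,u')-\beta'(u,u')}{\beta(u,u')}\ge\frac{|U|^2}{8t}.$$
For $\beta\ge1$ and $0\le\beta'\le\beta$, we have
$$\ln(1+\beta)-\ln(1+\beta')\ge\frac{\beta-\beta'}{1+\beta}\ge\frac{\beta-\beta'}{2\beta}.$$
Summing over $U^2$ proves the lemma. ∎

### The running time

Mark an edge of the recursion tree if

- it comes from Rule 3 and leads to a component with at most $|U|/2$ vertices, or
- it comes from Rule 4 and decreases $\Phi$ by at least $|U|^2/(16t)$.

Every node has at most one unmarked edge to a child. This is immediate for Rules 2 and 3, and it is Lemma 9 for Rule 4.

Consider a path from the root to a leaf. It has at most $\log_2n$ marked edges of the first kind. For an integer $j\ge0$, consider its nodes with $2^j\le|U|<2^{j+1}$. At the first such node, $\Phi\le4^{j+1}\lambda$ by (3). Each marked edge of the second kind leaving such a node decreases $\Phi$ by at least $4^j/(16t)$. So there are at most $64t\lambda$ of these edges for each $j$. In total, the path has at most $g=O(t^2\log^2n)$ marked edges.

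The tree has depth at most $n$, because $|U|$ decreases along every edge. Every node has at most $n+3$ children. A node is determined by its depth together with the positions and choices of the marked edges leading to it. So the number of nodes is at most
$$(n+1)\bigl(n(n+3)+1\bigr)^g=n^{O(\log^2n)}.$$

Every value is a polynomial of degree at most $w(V)$ with coefficients at most $(n+3)^n$. Thus the work at each node, and the final interpolation, take time polynomial in $n$ and $w(V)$.

This computes the optimum weight. To construct an optimal solution, decide the vertices one at a time and repeat the computation. The initial list $\Gamma(0)$ forces a vertex into the cover, and the list $\{0\}$ forces it out. Each vertex cover $S$ consistent with these decisions still has exactly $q^{c(S)}$ colourings, so the same interpolation tells us whether an optimal solution remains. This proves Theorem 4(c). ∎

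## 5. What remains open

Theorem 1 settles CFVS and COCT on $H$-free graphs for every connected $H$. It does not settle all disconnected linear forests; $H=P_2+P_3$ is one example. Theorem 4(c) does not decide whether CVC is polynomial-time solvable on $P_6$-free graphs.
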